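\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Supp}{Supp}
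\DeclareMathOperator{\Grass}{Grass}

\title[The boundedness criterion on K\"ahler manifolds]{A short proof of the boundedness criterion for sheaves on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Classification: 32J27; secondary: 14C05.}

\begin{document}

\begin{abstract}
Toma proved that quotients of a bounded set of coherent sheaves on a K\"ahler manifold form a bounded set once their supports lie in a fixed compact set and their degrees are bounded from above. We give a short proof. A torsion free quotient on a subvariety is recorded by its graph in a Grassmannian, and the volume of this graph is controlled by the Khovanskii--Teissier inequality.
\end{abstract}

\maketitle

\section{Introduction}

On a polarized projective scheme, the quotients of a coherent sheaf with a given Hilbert polynomial can be parametrized by a scheme of finite type. This is the finiteness statement behind Grothendieck's construction of the Hilbert and Quot schemes \cite{Gro61}. Toma found its K\"ahler analogue, in which the coefficients of the Hilbert polynomial are replaced by degrees taken against the K\"ahler class \cite[Theorem 4.1]{Tom16}. The purpose of this paper is to give a simpler proof of his result. The terminology is recalled in Sections \ref{sec:degrees} and \ref{sec:bounded}.

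\begin{Thm}[Toma]
A set $F$ of isomorphism classes of coherent sheaves on a K\"ahler manifold $(X,\omega)$, compact or not, is bounded provided that
\begin{enumerate}
\item its members are quotients of members of a bounded set,
\item their supports lie in one compact subset of $X$, and
\item their degrees are bounded from above.
\end{enumerate}
\end{Thm}

The theorem implies that the connected components of the Douady space \cite{Dou66} of a compact K\"ahler manifold are compact. For the irreducible components this had been shown by Fujiki \cite{Fuj78}, \cite{Fuj84}, by comparison with Barlet's cycle space.

Two proofs of the theorem are known to us. Both turn a quotient sheaf into a cycle and appeal to Bishop's compactness theorem. In \cite{Tom16} the cycle is a divisor in a projectivized exterior power, as in Teleman's work on vector bundles \cite{Tel08}. The degrees bound its volume only with respect to a degenerate form. To get around this, the proof uses a boundedness theorem for reflexive sheaves of rank one on normal spaces and the Demailly--P\u aun criterion. It then rebuilds the sheaves from parameter spaces of homomorphisms and extensions. In \cite{Tom21} the degeneracy is overcome by local metric computations that compare pseudo-volumes with true volumes. That paper also covers relative spaces and more general systems of degrees, which we do not consider.

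We keep Toma's strategy of bounding volumes of cycles. We also keep the induction through a lower bound for the second highest degree, which goes back to Grothendieck. The simplification comes from two changes.

First, to a torsion free quotient $\cF$ of rank $r$ on a $d$-dimensional subvariety $Y$ we attach its graph $Z$ in a Grassmannian, a classical construction \cite{Ros68}. If $\cQ$ is the universal quotient bundle, a comparison of lengths gives
$$
\int_Z c_1(\cQ)\,\omega^{d-1}\le \deg_{d-1}\cF-r\deg_{d-1}\cO_Y .
$$
By the Khovanskii--Teissier inequality this one number controls the true volume of $Z$, so no degenerate volume has to be dealt with. The same use of log-concavity is familiar for graphs of meromorphic maps, whose first degree controls the higher ones; for the inequality see \cite{Gro90}, \cite{Dem93}.

Second, we parametrize quotient maps rather than isomorphism classes. Extensions are then handled by composing two morphisms, and no spaces of homomorphisms or extensions are needed.

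Sections \ref{sec:degrees} and \ref{sec:bounded} contain the definitions and some standard facts on families, with proofs. The theorem is proved in Section \ref{sec:criterion}, without using any result of \cite{Tom16} or \cite{Tom21}. In Section \ref{sec:cor} we recover the application to the Douady space.

\section{Homology classes and degrees}\label{sec:degrees}

Throughout, $(X,\omega)$ is a K\"ahler manifold, and pull-backs of $\omega$ are again written $\omega$. All sheaves are coherent. A \emph{subvariety} is a compact, reduced and irreducible complex subspace. For a subvariety $Y\subset X$ we put $\vol(Y)=\int_Y\omega^{\dim Y}$. Differential forms on singular spaces are induced by local embeddings, as in \cite[1.1]{Fuj78}, and tangent vectors are Zariski tangent vectors. We use freely the proper mapping theorems of Remmert and Grauert and Hironaka's desingularization theorem.

Levy's Riemann--Roch theorem \cite{Lev87} provides, for each compact complex space $Y$, a homomorphism $\tau=\sum_p\tau_p$ from the Grothendieck group of coherent sheaves on $Y$ to $\bigoplus_pH_{2p}(Y;\Q)$, with the following properties:
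\begin{itemize}
\item $f_*\tau(\cF)=\sum_q(-1)^q\tau(R^qf_*\cF)$ for morphisms $f$ of compact spaces;
\item $\tau(\cV\otimes\cF)=\ch(\cV)\frown\tau(\cF)$ for $\cV$ locally free;
\item $\tau(\cO_Y)=\Td(Y)\frown[Y]$ for $Y$ smooth.
\end{itemize}

A sheaf $\cF$ on $X$ with compact support is a module over some compact subspace of $X$. Its \emph{degrees} are the numbers
$$\deg_p\cF=\langle\omega^p,\tau_p(\cF)\rangle,\qquad p\ge0 .$$
We put $\deg_{-1}=0$. The degrees do not depend on the chosen subspace and are additive in exact sequences. If $Z$ is compact, $g:Z\to X$ is holomorphic and $\cV$ is locally free on $Z$, then
\begin{equation}\label{eq:RR}
\sum_q(-1)^q\deg_pR^qg_*\cV=\langle\omega^p\ch(\cV),\tau(\cO_Z)\rangle .
\end{equation}

\begin{Rem}[D\'evissage]\label{devissage}
Let $\cM$ be a sheaf whose reduced support $W$ has finite dimension, and suppose that a power of the ideal $\cI_W$ annihilates $\cM$. Then $\cM$ has a finite filtration whose graded pieces $\cN=\cI_W^i\cM/\cI_W^{i+1}\cM$ are $\cO_W$-modules. For each $\cN$ there is a desingularization $f:M\to W$ such that $\cV=f^*\cN/\text{torsion}$ is locally free \cite{Ros68}. The kernel and cokernel of $\cN\to f_*\cV$, and the sheaves $R^qf_*\cV$ for $q>0$, have dimension less than $\dim W$.
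\end{Rem}

The class $\tau_p$ vanishes on sheaves of dimension less than $p$, since their supports have no homology in degree $2p$. The d\'evissage therefore gives $\tau_p(\cF)=\sum_Dm_D(\cF)[D]$ when $\dim\cF\le p$. Here $D$ runs through the $p$-dimensional components of the support, and $m_D(\cF)$ is the generic length of $\cF$ along $D$. In particular $\tau_d(\cO_Z)=[Z]$ for a subvariety $Z$ of dimension $d$, and
\begin{equation}\label{eq:top}
\deg_p\cF=\sum_Dm_D(\cF)\vol(D)\ge0\qquad\text{if }\dim\cF\le p .
\end{equation}

\section{Bounded sets of coherent sheaves}\label{sec:bounded}

A \emph{family} over a complex space $S$ is a sheaf $\cG$ on $X\times S$; no flatness is assumed. We write $\cG_s$ for its fibre at $s\in S$ and $\cG_T$ for its pull-back under $T\to S$. The family is \emph{proper} if its support is proper over $S$.

\begin{Def}[\cite{Tom16}]
A set of isomorphism classes of sheaves on $X$ is \emph{bounded} if there are a semi-analytic Stein compactum $K$ and a sheaf $\cG$ on a neighbourhood of $X\times K$ such that each class is represented by some $\cG_s$ with $s\in K$.
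\end{Def}

We work with a variant that remembers the quotient maps.

\begin{Def}\label{def:strong}
Let $\cG$ be a family over $S$. Let $F$ be a set of quotients $\cG_s\to\cF$, each specified by the point $s$ and the kernel. We call $F$ \emph{dominated} (by $\cG$) if the points $s$ lie in a compact subset of $S$. We call $F$ \emph{strongly bounded} if there are a morphism $\sigma:T\to S$, a compact set $K\subset T$ and a quotient $\cG_T\to\cM$ with $\cM$ proper, such that each member of $F$ is $\cG_{\sigma(t)}\to\cM_t$ for some $t\in K$.
\end{Def}

Finite unions of strongly bounded sets are strongly bounded.

\begin{Rem}\label{balls}
The fibres of a family over a compact set $K\subset T$ form a bounded set. Indeed, cover $K$ by finitely many sets $T_i\cap B_i$, where $T_i$ is open in $T$ and embedded as a closed subspace of an open set $U_i\subset\C^N$, and $B_i\subset U_i$ is a closed ball. Extend the family by zero from $X\times T_i$ to $X\times U_i$. The disjoint union of the $B_i$ is a semi-analytic Stein compactum.
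\end{Rem}

\begin{Lem}\label{compose}
Let $F$ be a set of quotients $\cG_s\to\cF$, each with an exact sequence $0\to\cF'\to\cF\to\cF''\to0$. Suppose that the quotients $\cG_s\to\cF''$ form a strongly bounded set. Then the sheaves $\cF'$ can be presented as a dominated set $F'$ of quotients in such a way that $F$ is strongly bounded whenever $F'$ is.
\end{Lem}

\begin{proof}
Take $T$, $K$ and $\cM=\cG_T/\cH$ as in Definition \ref{def:strong} for the quotients $\cF''$. For each member of $F$ choose a point $t\in K$ giving $\cF''$. The sequence $\cH_t\to\cG_s\to\cF''\to0$ is exact, so $\cH_t$ maps onto $\cF'$. Let $F'$ be the set of these quotients $\cH_t\to\cF'$. The kernel $\cE$ of $\cG_s\to\cF$ is contained in the image of $\cH_t$. Hence $\cE$ is the image of $\Ker(\cH_t\to\cF')$.

Suppose that $F'$ is strongly bounded, by means of $T'\to T$, $K'$ and $\cM'=\cH_{T'}/\cH'$. Let $\cN$ be the cokernel of the composition $\cH'\to\cH_{T'}\to\cG_{T'}$. It is proper, because $\cM'\to\cN\to\cM_{T'}\to0$ is exact. If $t'\in K'$ gives $\cH_t\to\cF'$, then the image of $\cH'_{t'}$ in $\cG_s$ is $\cE$. Thus $\cN_{t'}=\cF$.
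\end{proof}

We say that a property holds for \emph{general} $t\in T$ if it holds outside a nowhere dense closed analytic subset.

\begin{Rem}[Induction on the base]\label{base}
We shall prove statements about objects parametrized by a compact subset $K$ of an arbitrary complex space $T$, with conclusions that are stable under finite unions. In such a proof we may shrink $T$ around $K$, so that $\dim T<\infty$. We may then replace $T$ by a desingularization of its reduction, and $K$ by its preimage. The points of a nowhere dense closed analytic subset are covered by induction on $\dim T$. So it suffices to treat general points of $K$ when $T$ is a manifold, and further shrinking of $T$ is allowed.
\end{Rem}

\begin{Lem}\label{general}
Let $T$ be a manifold.
\begin{enumerate}
\item An exact sequence $0\to\cM'\to\cM\to\cM''\to0$ of families over $T$, with $\cM''$ proper, stays exact on the general fibre.
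\item Let $M$ be a manifold of finite dimension, $f:M\to X\times T$ a morphism such that $M\to T$ is proper, and $\cV$ a locally free sheaf on $M$. For general $t$, the map $M\to T$ is a submersion along $M_t$ and $(R^qf_*\cV)_t=R^qf_{t*}(\cV|_{M_t})$ for all $q$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Frisch's generic flatness theorem \cite{Fri67}, a proper family over a reduced space is flat over the complement of a nowhere dense closed analytic subset. This gives (1).

For (2), the critical values of $M\to T$ form an analytic set, which is nowhere dense by Sard's theorem. So near a general $t$ the map is a submersion, and $\cV$ and all the $R^qf_*\cV$ are flat over $T$. Let $u$ be the first of a system of coordinates centred at $t$. Multiplication by $u$ is injective on all these sheaves, so the long exact sequence of direct images gives
$$R^qf_*(\cV/u\cV)=R^qf_*\cV/uR^qf_*\cV .$$
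These sheaves and $\cV/u\cV$ are flat over $\{u=0\}$. Repeat with the other coordinates.
\end{proof}

\begin{Lem}\label{finite}
Let $\cM$ be a proper family over $T$ and let $K\subset T$ be compact. Then each $\deg_p\cM_t$ takes finitely many values for $t\in K$. In particular the degrees are bounded on strongly bounded sets.
\end{Lem}

\begin{proof}
By Remark \ref{base} we consider general points of a manifold $T$. Only finitely many components of $T$ meet $K$, and a nowhere dense analytic subset disconnects none of them. It is therefore enough to show that, after shrinking $T$, the function $t\mapsto\deg_p\cM_t$ is locally constant outside such a subset.

We use induction on $\dim\Supp\cM$. After shrinking $T$, Remark \ref{devissage} applies to $\cM$. The finitely many short exact sequences involved stay exact on the general fibre. So, up to terms covered by the induction hypothesis, $\deg_p\cM_t$ is for general $t$ a sum of terms
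$$\sum_q(-1)^q\deg_p(R^qf_*\cV)_t=\int_{M_t}\omega^p\ch(\cV)\Td(M).$$
The equality follows from Lemma \ref{general}(2) and \eqref{eq:RR}, since $M_t$ has trivial normal bundle. The right side is the integral of a fixed closed form over the fibres of a proper submersion, so it is locally constant.
\end{proof}

\section{The boundedness criterion}\label{sec:criterion}

Fix a compact set $L\subset X$. We shall prove the criterion in the following form.

\begin{Th}\label{main}
A dominated set of quotients, with supports in $L$ and with degrees bounded from above, is strongly bounded.
\end{Th}

This implies the theorem of the Introduction. There the dominating sheaf is defined near $X\times K$. It is thus defined on $X'\times S$, where $X'$ is a relatively compact open neighbourhood of $L$ and $S$ is a neighbourhood of $K$. Theorem \ref{main} for $X'$ gives a sheaf on $X'\times T$ with support proper over $T$. This support is closed in $X\times T$, so the sheaf extends by zero to $X\times T$, and Remark \ref{balls} applies.

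We rely on two classical results. The first combines Barlet's construction with Bishop's compactness theorem.

\begin{Th}[\cite{Bar75}, \cite{Lie78}, \cite{Fuj78}]\label{cycles}
The compact $d$-cycles of a reduced complex space $P$ form a complex space $C_d(P)$. The set $\{(z,c): z\in|c|\}$ is closed and analytic in $P\times C_d(P)$, and proper over $C_d(P)$. A set of cycles is relatively compact in $C_d(P)$ if their supports lie in one compact set and their volumes for some hermitian metric are bounded.
\end{Th}

The second is the Khovanskii--Teissier inequality.

\begin{Th}[{\cite{Gro90}, \cite[Section 5]{Dem93}}]\label{KT}
Closed semipositive $(1,1)$-forms $\alpha$, $\beta$ on a connected compact K\"ahler manifold of dimension $d\ge1$ satisfy
$$\Big(\int\alpha^d\Big)\Big(\int\beta^d\Big)^{d-1}\le\Big(\int\alpha\wedge\beta^{d-1}\Big)^d .$$
\end{Th}

By Lelong's lower bound for the volume of an analytic set in a ball, we may also fix $\varepsilon>0$ such that $\vol(Y)\ge\varepsilon$ for all subvarieties $Y\subset L$.

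We begin with the passage from cycles to sheaves. Let $\cG$ be a family over $S$, let $\pi:P\to X\times S$ be a morphism from a reduced space with a hermitian metric, and let $\cQ$ be a locally free quotient of $\pi^*\cG$. A subvariety $Z\subset P$ lying over a point $s\in S$, with projection $g:Z\to X$, defines a quotient
$$\cF_Z=\Img\big(\cG_s\to g_*(\cQ|_Z)\big)$$
of $\cG_s$. Its kernel consists of the local sections whose image in $\cQ$ vanishes at all points of $Z$.

\begin{Lem}\label{cycle-sheaf}
If such subvarieties $Z$ have dimension $d$, lie in one compact subset of $P$ and have bounded volume, then the quotients $\cF_Z$ form a strongly bounded set.
\end{Lem}

\begin{proof}
By Theorem \ref{cycles} the pairs $(Z,s)$ lie in the image of a compact set $K\subset T$ under a morphism $T\to C_d(P)\times S$, $t\mapsto(c_t,\sigma(t))$. By Remark \ref{base} we may assume that $T$ is a manifold and consider only the pairs given by general $t$. Let $M$ be a desingularization of the reduced space
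$$\{(z,t)\in P\times_ST:\ z\in|c_t|\}.$$
It is proper over $T$. Let $f:M\to X\times T$ be the natural map and $\cV$ the pull-back of $\cQ$ to $M$. Then $\cM=\Img(\cG_T\to f_*\cV)$ is a proper quotient of $\cG_T$. By Lemma \ref{general}, for general $t$ the fibre $M_t$ is smooth and
$$\cM_t=\Img\big(\cG_{\sigma(t)}\to f_{t*}(\cV|_{M_t})\big).$$
If $t$ gives the pair $(Z,s)$, then $M_t$ maps onto $Z$. So a section of $\cG_s$ vanishes in $\cV|_{M_t}$ exactly when it vanishes in $\cQ|_Z$, and $\cM_t=\cF_Z$.
\end{proof}

\begin{Rem}\label{supports}
Take for $S$ a point, $P=X$ and $\cG=\cQ=\cO_X$. We find that the quotients $\cO_Y$, for $d$-dimensional subvarieties $Y\subset L$ of bounded volume, form a strongly bounded set. Their degrees are therefore bounded, by Lemma \ref{finite}. Their ideals $\cI_Y$ are dominated by the kernel of the corresponding map $\cO_{X\times T}\to\cM$.
\end{Rem}

The next lemma is the estimate announced in the Introduction.

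\begin{Lem}\label{estimate}
Let $Y\subset X$ be a subvariety of dimension $d\ge1$ and $\cF$ a torsion free $\cO_Y$-module of rank $r$. Let $g:Z\to Y$ be a proper modification with $Z$ reduced and irreducible, and let $\cQ$ be a locally free quotient of $g^*\cF$ of rank $r$. Then $\cF\to g_*\cQ$ is injective and
$$\int_Zc_1(\cQ)\,\omega^{d-1}\le\deg_{d-1}\cF-r\deg_{d-1}\cO_Y .$$
\end{Lem}

\begin{proof}
The maps $\cF\to g_*\cQ$ and $\cO_Y\to g_*\cO_Z$ are generically bijective and have torsion free sources. So they are injective, and their cokernels $\cA$ and $\cB$ have dimension at most $d-1$.

Let $N\subset Y$ be the analytic set over which $g$ has fibres of positive dimension. Since $\dim g^{-1}(N)\le d-1$, we have $\dim N\le d-2$. Higher direct images under $g$ are supported in $N$ and do not contribute to $\deg_{d-1}$. Subtracting the formulas \eqref{eq:RR} for $\cQ$ and for $\cO_Z^r$ gives
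\begin{align*}
\int_Zc_1(\cQ)\,\omega^{d-1}&=\deg_{d-1}g_*\cQ-r\deg_{d-1}g_*\cO_Z\\
&=\deg_{d-1}\cF-r\deg_{d-1}\cO_Y+(\deg_{d-1}\cA-r\deg_{d-1}\cB).
\end{align*}

Let $y\in Y\setminus N$. The vector space $\cF(y)$ maps onto $\cQ(z)$ for each of the finitely many $z\in g^{-1}(y)$. So $r$ general vectors of $\cF(y)$ give a basis of every $\cQ(z)$. Lift them to local sections of $\cF$. These trivialize $\cQ$ near $g^{-1}(y)$, and so define near $y$ an isomorphism $(g_*\cO_Z)^r\to g_*\cQ$ which carries $\cO_Y^r$ into $\cF$. Thus $\cA$ is a quotient of $\cB^r$ near $y$. It follows that $m_D(\cA)\le r\,m_D(\cB)$ for each subvariety $D\subset Y$ of dimension $d-1$. By \eqref{eq:top}, $\deg_{d-1}\cA\le r\deg_{d-1}\cB$.
\end{proof}

\begin{Prop}\label{torsionfree}
Let $F$ be a dominated set of quotients on which $\deg_d$ is bounded. Suppose that each member is a non-zero torsion free module on some $d$-dimensional subvariety of $X$ contained in $L$. Then:
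\begin{enumerate}
\item $\deg_{d-1}$ is bounded from below on $F$;
\item if $\deg_{d-1}$ is bounded from above on $F$, then $F$ is strongly bounded.
\end{enumerate}
\end{Prop}

\begin{proof}
Let the members of $F$ be $\cG_s\to\cF$, with $s$ in a compact set $K\subset S$. If $\cF$ has support $Y$ and rank $r$, then $\deg_d\cF=r\vol(Y)\ge r\varepsilon$. So $r$ and $\vol(Y)$ are bounded, and we may assume that $r$ is fixed. By Remark \ref{supports}, $\deg_{d-1}\cO_Y$ is bounded.

\emph{The graph.} Let $\pi:P\to X\times S$ be the reduction of the Grassmannian $\Grass_r(\cG)$ of locally free quotients of rank $r$ \cite{GroC}, and let $\cQ$ be the universal quotient. A surjection $\cO^n\to\cG$ over an open set $U$ embeds $\pi^{-1}(U)$ as a closed subspace of $U\times\Grass_r(\C^n)$. In particular $\pi^{-1}(L\times K)$ is compact.

For a member $\cF$ of $F$, the closed subspace $\Grass_r(\cF)$ of $\Grass_r(\cG)$ lies over $Y\times\{s\}$. It projects isomorphically to $Y$ over the dense Zariski open set where $\cF$ is locally free. Let $Z\subset P$ be its irreducible component dominating $Y$. Then $g:Z\to Y$ is a proper modification and $\cQ|_Z$ is a quotient of $g^*\cF$. The map $\cG_s\to g_*(\cQ|_Z)$ factors through $\cF\to g_*(\cQ|_Z)$, which is injective by Lemma \ref{estimate} (and bijective if $d=0$). Hence $\cF=\cF_Z$.

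If $d=0$, each $Z$ is a point and Lemma \ref{cycle-sheaf} finishes the proof. Assume $d\ge1$.

\emph{The metric.} Cover $X\times S$ by open sets $U_i$ as above and take a subordinate partition of unity $(\rho_i)$. Over $U_i$ the bundle $\det\cQ$ has a metric $h_i$ whose Chern form $\eta_i$ is the pull-back of a K\"ahler form on the ordinary Grassmannian. Let $\eta$ be the Chern form of $\prod h_i^{\rho_i}$. On tangent vectors killed by $d\pi$ it agrees with $\sum\rho_i\eta_i$, and so it is positive on the non-zero ones.

Fix a hermitian metric on $P$, with $(1,1)$-form $\theta$. Consider the unit tangent vectors at points of $\pi^{-1}(L\times K)$ that project to zero in $S$. They form a compact set on which $\omega\ge0$, and $\eta>0$ wherever $\omega=0$. Hence there are constants $A,c>0$ such that
$$\Omega:=\eta+A\omega\ge c\,\theta$$
on these vectors. In particular this holds on each $Z$, and $\Omega|_Z$ is a K\"ahler form.

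\emph{The volume.} By Lemma \ref{estimate} there is a constant $C$, independent of $\cF$, such that
$$
0\le\int_Z\Omega\wedge\omega^{d-1}\le\deg_{d-1}\cF-r\deg_{d-1}\cO_Y+A\vol(Y)\le\deg_{d-1}\cF+C .
$$
This proves (1). A desingularization of $Z$ by blow-ups is projective over a compact K\"ahler space, and hence is K\"ahler \cite[Section 4]{Fuj78}. Apply Theorem \ref{KT} to the pull-backs of $\Omega$ and $\omega$. Since $\int_Z\omega^d=\vol(Y)\ge\varepsilon$, we get
$$c^d\int_Z\theta^d\le\int_Z\Omega^d\le\varepsilon^{1-d}\,(\deg_{d-1}\cF+C)^d .$$
Now (2) follows from Lemma \ref{cycle-sheaf}.
\end{proof}

It remains to split off torsion free quotients one at a time.

\begin{proof}[Proof of Theorem \ref{main}]
For integers $d,m\ge0$, say that a set of quotients has \emph{type} $(d,m)$ if it is dominated by some family and its members satisfy
$$\Supp\cF\subset L,\qquad\dim\cF\le d,\qquad\deg_d\cF\le m\varepsilon .$$
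A set of type $(d,0)$ has no members of dimension $d$, by \eqref{eq:top}.

Let $F$ have type $(d,m)$ with $m\ge1$. For each member $\cF$ of dimension $d$ choose a $d$-dimensional component $Y$ of its support. Let $\cF''$ be the $\cO_Y$-module $\cF/\cI_Y\cF$ modulo its torsion, and put $\cF'=\Ker(\cF\to\cF'')$. By Nakayama's lemma $\cF''\neq0$, so $\varepsilon\le\deg_d\cF''\le m\varepsilon$. Thus Proposition \ref{torsionfree} applies to the quotients $\cF''$. Since $\cF'/\cI_Y\cF$ has dimension less than $d$, \eqref{eq:top} gives
\begin{gather}
\deg_d\cI_Y\cF=\deg_d\cF'\le(m-1)\varepsilon,\label{eq:drop}\\
\deg_{d-1}\cI_Y\cF+\deg_{d-1}\cF''\le\deg_{d-1}\cF.\label{eq:split}
\end{gather}
As $\vol(Y)\le m\varepsilon$, the ideals $\cI_Y$ are dominated by Remark \ref{supports}. The sheaves $\cI_Y\cF$ are quotients of $\cI_Y\otimes\cF$. They are therefore dominated by the tensor product of the two dominating families, taken over the product of their bases. By \eqref{eq:drop} they form a set of type $(d,m-1)$.

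\emph{Step 1: $\deg_{d-1}$ is bounded from below on every set of type $(d,m)$.} We use induction on $m$. Members of dimension less than $d$ have $\deg_{d-1}\ge0$, which settles the case $m=0$. For the other members, both terms on the left of \eqref{eq:split} are bounded from below: the first by induction, the second by Proposition \ref{torsionfree}(1).

\emph{Step 2: every set of type $(d,m)$ with degrees bounded from above is strongly bounded.} We use induction on $(d,m)$ in lexicographic order. The members of dimension less than $d$ are zero if $d=0$, and otherwise form a set of type $(d-1,m')$ for some $m'$. So we may assume that $m\ge1$ and that all members have dimension $d$.

By Step 1, $\deg_{d-1}\cI_Y\cF$ is bounded from below. So \eqref{eq:split} bounds $\deg_{d-1}\cF''$ from above. By Proposition \ref{torsionfree}(2) the quotients $\cF''$ form a strongly bounded set, and by Lemma \ref{finite} all their degrees are bounded. By additivity, the degrees of the sheaves $\cF'$ are bounded from above. The dominated set $F'$ of Lemma \ref{compose} has type $(d,m-1)$ by \eqref{eq:drop}. It is strongly bounded by induction, and hence so is $F$.

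Every set as in the theorem has type $(\dim X,m)$ for some $m$, so Step 2 completes the proof.
\end{proof}

\section{Corollaries}\label{sec:cor}

We close with two of the consequences drawn in \cite[Section 5]{Tom16}.

\begin{Cor}
Let $X$ be compact. A dominated set of sheaves on $X$ is bounded if and only if its degrees are bounded from above. In that case they take finitely many values.
\end{Cor}

\begin{proof}
Every family is now proper. Apply Theorem \ref{main}, Remark \ref{balls} and Lemma \ref{finite}.
\end{proof}

Because Theorem \ref{main} keeps track of the quotient maps, it applies directly to the Douady space $D(\cG)$ of quotients of a sheaf $\cG$ on $X$.

\begin{Cor}
For every real number $b$, the quotients of $\cG$ with support in $L$ and all degrees at most $b$ form a relatively compact subset of $D(\cG)$. If $X$ is compact, then so are the connected components of $D(\cG)$.
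\end{Cor}

\begin{proof}
Theorem \ref{main} gives a proper quotient $\cM$ of $\cG_T$ whose fibres over a compact set $K\subset T$ include the given quotients. By Remark \ref{base} we consider general points of a manifold $T$. By Hironaka's flattening theorem \cite{Hir75}, after shrinking $T$ there is a proper modification $T'\to T$ such that $\cM_{T'}$ modulo its $T'$-torsion is flat over $T'$. This flat quotient defines a morphism $T'\to D(\cG)$. The preimage of $K$ in $T'$ is mapped to a compact set which contains $\cM_t$ for general $t\in K$. This proves the first assertion.

The second follows, because for compact $X$ the degrees are locally constant in flat families \cite[Proposition 2.1]{Tom16}, and hence constant on connected components of $D(\cG)$.
\end{proof}

\end{document}
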